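# A short proof that free variables need not destroy commonness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of Alon, Altman found a non-Sidorenko linear system over $\mathbb F_p$, for $p$ odd, that is common after sufficiently many free variables are added. We give a half-page proof of his theorem using Parseval's identity. The proof works for every number of free variables and gives the sharp bound at every density. With one further elementary estimate, it also applies to Altman's own nine-variable system.

## 1. Introduction

Let $p$ be an odd prime. For a homogeneous linear system $\Psi$ over $\mathbb F_p$ in $t$ variables and a function $f:\mathbb F_p^n\to[0,1]$, let $T_\Psi(f)$ be the average of $f(x_1)\cdots f(x_t)$ over all solutions of $\Psi$ in $(\mathbb F_p^n)^t$. As in [1], the system is

- *Sidorenko* if $T_\Psi(f)\ge(\mathbb E f)^t$ for all $n$ and $f$;
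- *common* if $T_\Psi(f)+T_\Psi(1-f)\ge 2^{1-t}$ for all $n$ and $f$.

Write $\Psi^{(l)}$ for $\Psi$ with $l$ free variables added. Then $T_{\Psi^{(l)}}(f)=(\mathbb E f)^l\,T_\Psi(f)$, with the convention $0^0=1$.

### Previous results

By analogy with a theorem of Jagger, Šťovíček and Thomason on graphs [4], Alon asked whether $\Psi^{(l)}$ is uncommon for all large $l$ whenever $\Psi$ is not Sidorenko [6, Question 4.1]. Fox, Pham and Zhao [3] proved this for single equations. Altman showed that it fails in general.

**Theorem A** (Altman [1, Theorem 1.4]). *For every odd prime $p$ there is a non-Sidorenko system $\Psi$ such that $\Psi^{(l)}$ is common for all sufficiently large $l$.*

For odd $k\ge5$, let $\Phi_k$ be the system
$$
x_1-x_2+x_3-x_4=0,\qquad y_1-y_2+y_3-\cdots+y_k=0 .
$$
Altman's example is $\Phi_5$, and his proof is the only previous one I know of. It rests on three lemmas:

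- a positive lower bound on $T_{\Phi_5}(f)$ when $\mathbb E f\ge0.45$;
- a local Sidorenko inequality;
- a stability estimate for $T_{\Phi_5}(f)\,T_{\Phi_5}(1-f)$ near density $1/2$.

It then treats three regimes, according to the size of the Fourier coefficients of $f$ and the size of $|\mathbb E f-\frac12|$ relative to $l^{-1/2}$. The resulting threshold for $l$ is effective but is not computed. Altman handles $l=0$ by a separate argument [1, Lemma 3.1].

### What is new

**Theorem 1.** *Let $p$ be an odd prime and let $k\ge5$ be odd. Then $\Phi_k$ is not Sidorenko. However, for every $l\ge0$, every $n\ge1$ and every $f:\mathbb F_p^n\to[0,1]$ of mean $\alpha$,*
$$
T_{\Phi_k^{(l)}}(f)+T_{\Phi_k^{(l)}}(1-f)\ \ge\ \alpha^t+(1-\alpha)^t\ \ge\ 2^{1-t},
\qquad t=k+4+l. \tag{1}
$$
*In particular, $\Phi_k^{(l)}$ is common for every $l\ge0$.*

Any single value of $k$ gives Theorem A. Section 2 settles $k\ge7$, so it is by itself a complete proof of Theorem A. Section 3 adds the few lines needed for $k=5$.

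The main contribution is the proof, which uses none of the three lemmas above, no division into regimes, and no asymptotics in $l$. The statement is also stronger in two ways. It holds for all $l$, and the first inequality in (1) is sharp at every density, as constant functions show.

The idea is as follows. For the odd equation, whatever one colour loses the other gains. The worst case is that the majority colour loses, because that colour carries more weight for every $l$. But at density at least $1/2$, the surplus of solutions to $x_1-x_2+x_3-x_4=0$ covers the whole loss.

Several ingredients are borrowed. The cancellation for odd equations goes back to Cameron, Cilleruelo and Serra [2]. Kamčev, Liebenau and Morrison [5] used additive quadruples to dominate other equations. The shape of the system, its Fourier expansion, the comparison of the two Fourier sums and the pairing of $h$ with $-h$ all come from [1]. Everything needed is derived below.

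## 2. The proof

**The system is not Sidorenko.** The set of vectors with first coordinate $1$ has density $1/p$. If $y_1,\dots,y_k$ lie in this set, then $y_1-y_2+\cdots+y_k$ has first coordinate $1$. So the set contains no solution of $\Phi_k$.

The second inequality in (1) is convexity. It remains to prove the first, whose left side we call $S$. Put $\beta=1-\alpha$. Exchanging $f$ and $1-f$ if necessary, assume $\alpha\ge\beta$.

**Step 1: Fourier expansion.** Let $\omega=e^{2\pi i/p}$ and $\hat f(h)=\mathbb E_x f(x)\omega^{-h\cdot x}$. Thus $\hat f(0)=\alpha$ and $\hat f(-h)=\overline{\hat f(h)}$. Define the real numbers
$$
A=\sum_{h\ne0}|\hat f(h)|^4\ \ge 0,\qquad B=\sum_{h\ne0}|\hat f(h)|^{k-1}\hat f(h).
$$
By orthogonality of characters, a single equation $\sum_i a_ix_i=0$ has $T(f)=\sum_h\prod_i\hat f(a_ih)$. For the two equations of $\Phi_k$ this equals $\alpha^4+A$ and $\alpha^k+B$ respectively. The equations have disjoint variables, so these values multiply.

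Passing from $f$ to $1-f$ negates $\hat f(h)$ for every $h\ne0$, so it fixes $A$ and negates $B$. Hence
$$
S=\alpha^l(\alpha^4+A)(\alpha^k+B)+\beta^l(\beta^4+A)(\beta^k-B).
$$

**Step 2: charge the loss to the majority colour.** The coefficient of $B$ in this expression is $\alpha^l(\alpha^4+A)-\beta^l(\beta^4+A)\ge0$. So replacing $B$ by $-|B|$ cannot increase the expression. After the replacement, the second summand is at least $\beta^t$. Therefore
$$
\begin{aligned}
S&\ge\alpha^l(\alpha^4+A)(\alpha^k-|B|)+\beta^t\\
&=\alpha^t+\beta^t+\alpha^l\bigl(\alpha^kA-(\alpha^4+A)|B|\bigr).
\end{aligned}\tag{2}
$$

**Step 3: Parseval.** Since $f^2\le f$ and $\beta\le\alpha$,
$$
\sum_{h\ne0}|\hat f(h)|^2=\mathbb E f^2-\alpha^2\le\alpha\beta\le\alpha^2. \tag{3}
$$
Write $\max_{h\ne0}|\hat f(h)|=\rho\alpha$. Then $A\le\rho^2\alpha^4$ by (3), and $|B|\le(\rho\alpha)^{k-4}A$ by termwise comparison. Thus
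$$
(\alpha^4+A)|B|\le(1+\rho^2)\rho^{k-4}\,\alpha^kA .
$$
By (2), it now suffices to show that
$$
(1+\rho^2)\rho^{k-4}\le1. \tag{4}
$$

As $p$ is odd, the largest term of the sum in (3) occurs at two distinct frequencies $h$ and $-h$. Hence $\rho^2\le\frac12$. For $k\ge7$, the left side of (4) is therefore at most $(1+\rho^2)\rho^2\le\frac34$.

This proves Theorem 1 for $k\ge7$, and with it Theorem A. $\qquad\blacksquare$

## 3. Altman's nine-variable system

The reduction to (4) is also valid for $k=5$. In that case we need a slightly better bound on $\rho$, which the following standard estimate provides.

**Lemma 2.** *If $p$ is an odd prime, $f:\mathbb F_p^n\to[0,1]$ and $h\ne0$, then $|\hat f(h)|\le\frac13$.*

*Proof.* Choose $z$ with $|z|=1$ and $z\hat f(h)=|\hat f(h)|$. The set $J=\{j\in\mathbb F_p:\operatorname{Re}(z\omega^j)>0\}$ consists of cyclically consecutive residues, say $m$ of them. Since $0\le f\le1$ and $-h\cdot x$ is uniformly distributed on $\mathbb F_p$,
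$$
|\hat f(h)|=\mathbb E_x f(x)\operatorname{Re}(z\omega^{-h\cdot x})
\le\frac1p\sum_{j\in J}\operatorname{Re}(z\omega^j)
\le\frac1p\Bigl|\sum_{j\in J}\omega^j\Bigr|
=\frac{\sin(\pi m/p)}{p\sin(\pi/p)} .
$$
As $p$ is odd, $|\frac mp-\frac12|\ge\frac1{2p}$, so the numerator is at most $\cos\frac{\pi}{2p}$. The double-angle formula now gives
$$
|\hat f(h)|\le\frac1{2p\sin\frac{\pi}{2p}}\le\frac13 .
$$
The last step uses $\sin u\ge3u/\pi$ on $[0,\pi/6]$, which holds by concavity. $\qquad\blacksquare$

Since $\alpha\ge\frac12$, the lemma gives $\rho\le\frac23$. Hence
$$
(1+\rho^2)\rho\le\frac{13}{9}\cdot\frac23=\frac{26}{27}<1 .
$$
This is (4) for $k=5$, and the proof of Theorem 1 is complete. $\qquad\blacksquare$

**Remark.** The assumption that $p$ is odd, made throughout [1] as well, cannot be dropped from Theorem 1. On $\mathbb F_2$, take $f(1)=1$ and $f(0)=\delta$, where $\delta=(\log l)/(2l)$. Every solution of the odd equation has a zero entry, so $T_{\Phi_k}(f)\le\delta$. Consequently, as $l\to\infty$,
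$$
2^lS\le\delta(1+\delta)^l+(1-\delta)^l\le\delta e^{l\delta}+e^{-l\delta}\longrightarrow0 .
$$
Commonness would require $2^lS\ge2^{-k-3}$.

## References

[1] D. Altman, *On a question of Alon*, arXiv:2210.13515. Published as *On a common-extendable, non-Sidorenko linear system*, Combinatorial Theory **3**(3) (2023). The numbering and the description of the proof above follow the arXiv version.

[2] P. Cameron, J. Cilleruelo and O. Serra, *On monochromatic solutions of equations in groups*, Rev. Mat. Iberoam. **23** (2007), 385–395.

[3] J. Fox, H. T. Pham and Y. Zhao, *Common and Sidorenko linear equations*, Q. J. Math. **72** (2021), 1223–1234.

[4] C. Jagger, P. Šťovíček and A. Thomason, *Multiplicities of subgraphs*, Combinatorica **16** (1996), 123–141.

[5] N. Kamčev, A. Liebenau and N. Morrison, *Towards a characterisation of Sidorenko systems*, arXiv:2107.14413.

[6] A. Saad and J. Wolf, *Ramsey multiplicity of linear patterns in certain finite abelian groups*, Q. J. Math. **68** (2017), 125–140.
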